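\documentclass[11pt]{amsart}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cf}{\mathbf{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\BdR}{\mathbf{B}_{\mathrm{dR}}^{+}}
\newcommand{\Bc}{\mathbf{B}_{\mathrm{dR}}^{+,\dagger}}
\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\Dp}{\mathbf{D}_{\mathrm{pdR}}^{+}}
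\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\RG}{\mathrm{R}\Gamma}

\title[Logarithmic orientations]{Logarithmic orientations and analytic vectors\\ in de Rham period rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F80; 14F30.}

\begin{document}

\begin{abstract}
Let $K_\infty/K$ be an infinitely ramified $p$-adic Lie extension. Gao, Porat and Poyeton determined the Galois action on the pro-analytic vectors of $\BdR(K_\infty)$ when $K_\infty$ is orientable. We determine it for every $K_\infty$. The ring is $\widehat K_\infty^{\la}\llbracket\tau\rrbracket$, with the action twisted by an element of a finite-dimensional nilpotent Lie algebra, unique up to conjugacy. Such descriptions are parametrized by the invariant lifts of the Sen operator to $\BdR[\log t]$, which always exist. We then prove that these descriptions converge near the de Rham point of the Fargues--Fontaine curve if no Sen weight of the adjoint representation is a Liouville number, and we give a counterexample for each Liouville weight. As an application, Galois cohomology is computed by a regular connection over an arbitrary tower.
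\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

The subject of this article is the Galois action on analytic vectors in de Rham period rings. Throughout, $K$ is a complete discretely valued field of characteristic $0$ whose residue field is perfect of characteristic $p$. By a \emph{tower} we mean an infinitely ramified Galois extension $K_\infty/K$ whose group $\Gamma$ is a $p$-adic Lie group. We put $H=\Gal(\overline K/K_\infty)$ and
\[
F=\widehat K_\infty^{\la},\qquad R=\BdR(K_\infty)^{\pa}=\varprojlim_n\,(\BdR/t^n)^{H,\la}.
\]
We let $G_K$ act on $\fg=\Lie\Gamma$ through the adjoint representation. Our purpose is to describe $R$ together with its action of $\Gamma$, with no hypothesis on the tower. We begin with what is known.

\subsection{Orientable towers}

Sen \cite{Sen} attached to the tower a nonzero element $\Theta\in(\Cf\otimes\fg)^{G_K}$. Berger and Colmez \cite{BC} computed the field $F$ and showed that $\Theta$ annihilates it. The ring $R$ was studied by Gao, Porat and Poyeton \cite{GPP}. It is a complete discrete valuation ring with residue field $F$, and its completed graded ring is
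\[
S=\prod_{i\ge0}(\Cf t^i)^{H,\la}=F\llbracket\tau\rrbracket ,
\]
where $\tau$ is a basis of $(\Cf t)^{H,\la}$. They call a lift of $\Theta$ to $(\BdR\otimes\fg)^{G_K}$ an \emph{orientation}. Their main theorem \cite[Theorems 5.5 and 6.3]{GPP} is a bijection between orientations and equivariant isomorphisms $S\cong R$ which are the identity on graded pieces.

Some towers have no orientation \cite[Example 4.11]{GPP}. For these, the theorem says that $R$ is not equivariantly isomorphic to $S$, but it does not say what the action on $R$ is. Moreover the isomorphisms of \cite{GPP} are formal, whereas the period rings which motivate that article are rings of analytic functions. This leaves two questions.

\begin{question}\label{q:main}
What is the action of $\Gamma$ on $R$ for an arbitrary tower? When does its description converge in a neighbourhood of the de Rham point of the Fargues--Fontaine curve?
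\end{question}

\subsection{From orientations to logarithmic orientations}

The obstruction to lifting $\Theta$ lies in $\mathrm H^1(G_K,t\BdR\otimes\fg)$. Such classes vanish once we adjoin, as Fontaine does in \cite{Fon}, a variable $\log t$ with $g(\log t)=\log t+\log\chi(g)$, where $\chi$ is the cyclotomic character. We write $\nu=d/d\log t$.

\begin{definition}[Definition \ref{def:logor}]
A \emph{logarithmic orientation} is an element $\nabla\in(\BdR[\log t]\otimes\fg)^{G_K}$ whose reduction modulo $t$ is $\Theta$.
\end{definition}

The answer to the first question involves two more objects, both defined at the level of $\Cf$:
\[
\tS=\prod_{i\ge0}(\Cf[\log t]\,t^i)^{H,\la}=F[\ell]\llbracket\tau\rrbracket,\qquad
\fu=\bigoplus_{i\ge1}(\Cf[\log t]\,t^i\otimes\fg)^{G_K}.
\]
Here $\ell\in\log t+\Cf$, so that $\nu=\partial/\partial\ell$. The space $\fu$ is a nilpotent Lie algebra over $K$, acting on $\tS$ by derivations which commute with $\Gamma$. Its dimension is the number of Sen weights of $\fg$ in $\ZZ_{<0}$. For $N\in\fu$ we consider the $\Gamma$-stable subring
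\[
S_N=\ker(\nu+N\colon\tS\to\tS).
\]
In particular $S_0=S$. A \emph{normal form} of $R$ is a pair $(N,\phi)$, where $N\in\fu$ and $\phi\colon S_N\to R$ is an equivariant isomorphism of filtered rings which is the identity on graded pieces. We say that $N,N_1\in\fu$ are \emph{conjugate} if $\nu+N_1=e^{\ad X}(\nu+N)$ for some $X\in\fu$.

\begin{theorem}[Theorem \ref{thm:main} and Proposition \ref{prop:conj}]\label{thm:intro-main}
Let $K_\infty/K$ be any tower.
\begin{enumerate}
\item The ring $R$ has a normal form.
\item Its normal forms are naturally in bijection with the logarithmic orientations. Those with $N=0$ correspond to the orientations.
\item The elements $N$ which occur in normal forms make up exactly one conjugacy class.
\end{enumerate}
\end{theorem}

The theorem of \cite{GPP} is the case $N=0$. In general, setting $\ell=0$ identifies $S_N$ with $F\llbracket\tau\rrbracket$ (Lemma \ref{lem:SN}). Thus $R$ is the ring $F\llbracket\tau\rrbracket$ with the action
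\begin{equation}\label{eq:star}
g\star f=\sum_{k\ge0}\frac{(-1)^k}{k!}\,g\bigl(\ell^k\delta^k(f)\bigr)\Big|_{\ell=0},\qquad \delta=(1+N(\ell))^{-1}(\nu+N).
\end{equation}

\begin{example}
\begin{enumerate}
\item (Example \ref{ex:HT}). If $K_\infty$ contains the cyclotomic extension and $\fg$ is Hodge--Tate, then $R\cong F\llbracket t\rrbracket$ with
\[
g\star f=\exp(-\log\chi(g)\,N)\,g(f).
\]
\item (Example \ref{ex:affine}). A nonsplit extension of $\Qp$ by $\Qp(-n)$ over $K=\Qp$, with $n\ge1$, gives a tower for which $N$ is homogeneous of degree $n$. Here $R$ and $S$ are equivariantly isomorphic modulo $\Fil^n$, but not modulo $\Fil^{n+1}$.
\end{enumerate}
\end{example}

The element $N$ records the part of Fontaine's nilpotent operator which is invisible on graded pieces (Remark \ref{rem:fontaine}). That this operator acts on locally analytic vectors through differential operators was found by Pan \cite{Pan} for modular curves; see also Jiang \cite{Jia} for other Shimura varieties. The closest result to Theorem \ref{thm:intro-main} is that of \cite{GPP}, from which we take the idea of decomposing the ring into eigenspaces for a lift of $\Theta$.

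\subsection{From formal to convergent power series}

Let $\Bc\subset\BdR$ be the local ring of the Fargues--Fontaine curve at the de Rham point. It goes back to Colmez \cite{Col}, and its representations were studied by Gao and Wang \cite{GW} by means of the cyclotomic tower. Put $R^\dagger=(\Bc)^{H,\la}$, and let $F\{\tau\}\subset F\llbracket\tau\rrbracket$ be the ring of series whose coefficients are analytic on a common open subgroup and grow at most exponentially there. We call $\lambda\in\overline K$ a \emph{Liouville number} if
\[
\liminf_{k\to+\infty}|k+\lambda|^{1/k}=0 .
\]
Such numbers exist, they lie in $\ZZ_p$, and they are transcendental over $\QQ$.

\begin{theorem}[Theorem \ref{thm:conv}, Corollary \ref{cor:conv} and Theorem \ref{thm:div}]\label{thm:intro-conv}
\hfill
\begin{enumerate}
\item For any tower, the isomorphism $F\llbracket\tau\rrbracket\cong R$ attached to a logarithmic orientation $\nabla$ identifies $F\{\tau\}$ with $R^\dagger$ if and only if $\nabla\in\Bc[\log t]\otimes\fg$.
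\item This holds for every $\nabla$ if no Sen weight of $\fg$ is a Liouville number.
\item For every Liouville number $\lambda$ there is a tower with a unique orientation, for which $\fg$ has Sen weights $0$ and $\lambda$, and for which $R^\dagger\to F$ has no $\Qp$-linear section commuting with $\Gamma$.
\end{enumerate}
\end{theorem}

So no value can be added to the set of weights allowed in (2). Part (2) follows from (1) and the form of Clark's theorem \cite{Cla} proved in \cite{GW}. Gao and Wang also construct $\Bc$-representations with a Liouville weight which split only over $\BdR$. For (3) we need such an example coming from a representation over $\Qp$, and we obtain it from an explicit class in Iwasawa cohomology. Decompletion by locally analytic vectors on the curve itself is the subject of \cite{Por} and \cite{ALBRS}; we do not use those results.

\subsection{A cohomological application}

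Let $U$ be a finite free $\BdR$-representation of $G_K$, and let $D=(U^H)^{\pa}$. In \cite[Theorem 7.5]{GPP}, an orientation is shown to make $D$ a regular connection which computes the cohomology of $U$. The invariance of the lift turns out to be unnecessary.

\begin{theorem}[Theorem \ref{thm:coh}]
Let $K_\infty/K$ be any tower, and let $\nabla_0\in R\otimes\fg$ be any lift of $\Theta$. Then $(D,\nabla_0)$ is a regular connection over $F\llbracket\tau\rrbracket$, and
\[
[D\xrightarrow{\nabla_0}D]\simeq F\otimes_K\RG(G_K,U).
\]
There is a modified action of $\Gamma$ on $D$ which commutes with $\nabla_0$ and makes this comparison $\Gamma$-equivariant.
\end{theorem}

\subsection{Structure of the article}

In \S\ref{sec:rings} we recall the results we need and adjoin $\log t$. In \S\ref{sec:logor} we construct logarithmic orientations and their Euler operators. The main theorem is proved in \S\ref{sec:main}, and \S\ref{sec:cons} treats the invariant $N$ and examples. Convergence is the topic of \S\ref{sec:conv}, and cohomology that of \S\ref{sec:coh}.

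\subsection{Notation and conventions}

\subsubsection{$p$-adic Hodge theory}
The field $\Cf$ is the completion of $\overline K$, with $|p|=p^{-1}$, and $\theta\colon\BdR\to\Cf$ is Fontaine's map. The Sen weights of a representation are the eigenvalues of its Sen operator, with multiplicity; $\chi$ has weight $1$. We write $K_\cyc=K(\mu_{p^\infty})$ and $H_\cyc=\Gal(\overline K/K_\cyc)$. A prime marks the objects attached to the tower $K'_\infty=K_\infty K_\cyc$, such as $\Gamma'$, $\fg'$, $F'$ and $\Theta'$. The maximal ideal of $R$ is $I$. Unadorned tensor products are over $\Qp$, and maps between $\Qp$-vector spaces are $\Qp$-linear unless they are defined by a nonlinear formula.

\subsubsection{Locally analytic vectors}\label{sss:la}
Fix an open normal uniform subgroup $\Gamma_0\subset\Gamma$ and put $\Gamma_n=\Gamma_0^{p^n}$. Let $A$ be a Banach algebra with a continuous isometric action of $\Gamma$. We use the following facts from \cite[\S2]{BC}. The $\Gamma_n$-analytic vectors form a Banach algebra for the Gauss norm of the orbit map, and each element of $\fg$ is a bounded operator on it. The norm of a given vector decreases with $n$, and equals its norm in $A$ for large $n$. The inverse of a locally analytic unit is locally analytic.

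We call a map \emph{equivariant} if it commutes with both $\Gamma$ and $\fg$. For continuous maps the first condition implies the second, and both are used in the proof of \cite[Theorem 6.3]{GPP}.

\subsubsection{Derivations}
Let $A$ be a commutative algebra on which $\fg$ acts by derivations. An element $X=\sum a_j\otimes\partial_j$ of $A\otimes\fg$ acts by $x\mapsto\sum a_j\partial_j(x)$ on every $A$-module with a compatible action of $\fg$. If $T$ is a linear map defined on $A$ and $Y=\sum b_j\otimes\partial_j$, then $T(Y)$ always means $\sum T(b_j)\otimes\partial_j$. The space $A\otimes\fg$ is a Lie algebra for
\[
\{X,Y\}=X(Y)-Y(X)+[X,Y],
\]
where $[\ ,\ ]$ is the $A$-bilinear bracket, and $\{X,Y\}$ acts as the commutator of $X$ and $Y$. When $\nu$ acts on $A$, we extend this bracket by $\{\nu,Y\}=\nu(Y)$. The symbol $\ad$ refers to $\{\ ,\ \}$.

\section{Logarithmic period rings}\label{sec:rings}

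This section collects the input from Sen theory and introduces the rings on which logarithmic orientations act.

\subsection{Sen theory for a tower}

A $\BdR$-representation is a finitely generated $\BdR$-module with a continuous semilinear action of $G_K$. For $U$ of finite length put $D(U)=(U^H)^{\la}$, and for $U$ free put $D(U)=\varprojlim_nD(U/t^nU)$.

\begin{proposition}[{\cite[\S3, Proposition 5.2, Theorems 7.2 and 7.3]{GPP}}]\label{prop:GPP}
\hfill
\begin{enumerate}
\item The ring $R=D(\BdR)$ is a complete discrete valuation ring with residue field $F$, and $I\BdR=t\BdR$.
\item For a $\Cf$-representation $W$ we have $\Cf\otimes_FD(W)=W$. For $U$ free, $D(U)$ is finite free over $R$, we have $\BdR\otimes_RD(U)=U$, and $D(t^iU/t^nU)=I^iD(U)/I^nD(U)$.
\item The element $\Theta$ is nonzero, lies in $(F\otimes\fg)^\Gamma$, and acts by zero on $F$. For an inclusion of towers, the Sen operator of the larger one maps to that of the smaller one.
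\end{enumerate}
\end{proposition}

The next lemma is implicit in the proof of \cite[Theorem 7.2]{GPP}.

\begin{lemma}\label{lem:sen}
For a $\Cf$-representation $W$, the action of $\Theta$ on $D(W)$ is $F$-linear, and its $\Cf$-linear extension is the Sen operator $\Theta_W$ of $W$.
\end{lemma}

\begin{proof}
Linearity holds because $\Theta$ kills $F$. We have
\[
D'(W)=F'\otimes_FD(W)=F'\otimes_{K_\cyc}\mathbf D_{\mathrm{Sen}}(W).
\]
By Proposition \ref{prop:GPP}(3), the $F'$-linear operator $\Theta'$ restricts to $\Theta$ on $D(W)$ and to $\Theta_W$ on $\mathbf D_{\mathrm{Sen}}(W)$.
\end{proof}

In particular, any lift $\nabla_0\in R\otimes\fg$ of $\Theta$ acts on $I^i/I^{i+1}$ as multiplication by $i$. It is therefore bijective on $I^i$ for every $i\ge1$.

\subsection{Adjoining $\log t$}

We apply Galois cohomology and the functor $D$ to $U[\log t]$ by taking the direct limit over polynomials of bounded degree. Put $\Dp(U)=U[\log t]^{G_K}$. The following lemma is essentially due to Fontaine \cite{Fon}.

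\begin{lemma}\label{lem:pdR}
The functor $\Dp$ is exact on $\BdR$-representations, and
\[
\RG(G_K,U)\simeq[\Dp(U)\xrightarrow{\nu}\Dp(U)].
\]
We have $\Dp(t^nU)=0$ for large $n$. For a $\Cf$-representation $W$, the dimension of $\Dp(W)$ over $K$ is the multiplicity of $0$ as a Sen weight of $W$.
\end{lemma}

\begin{proof}
By Sen theory, $K_\cyc\otimes_K\RG(G_K,W[\log t])$ is computed by the operator $\Theta_W+\nu$ on $\mathbf D_{\mathrm{Sen}}(W)[\log t]$. On the summand where $\Theta_W$ is invertible, this operator is bijective. On the summand where $\Theta_W$ is nilpotent, it is conjugate to $\nu$ by $\exp(\Theta_W\log t)$. So it is surjective, and its kernel has the stated dimension.

For large $n$ the module $t^nU$ is free and none of its graded pieces has weight $0$. By completeness $\RG(G_K,t^nU)=0$, and hence $\RG(G_K,t^nU[\log t])=0$. By d\'evissage, $U[\log t]$ has no higher cohomology. This gives exactness, and the exact sequence $0\to U\to U[\log t]\xrightarrow{\nu}U[\log t]\to0$ gives the quasi-isomorphism.
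\end{proof}

For $U$ free, put
\[
\tD(U)=\varprojlim_nD\bigl((U/t^nU)[\log t]\bigr),\qquad \tR=\tD(\BdR),
\]
and let $\Fil^n$ be the kernel of the $n$th projection. The operator $\nu$ is equivariant and $R$-linear. Apply Proposition \ref{prop:GPP}(2) to $\BdR\oplus\BdR\log t$. It gives an $H$-invariant pro-analytic element $\hat\ell\in\log t+\BdR$. A polynomial in $\hat\ell$ over $U/t^nU$ is $H$-invariant and locally analytic if and only if its coefficients are, as one sees by applying powers of $\nu$. Hence
\[
\tD(U)/\Fil^n=(D(U)/I^n)[\hat\ell],\qquad \tD(U)^{\nu=0}=D(U),
\]
and $\nu$ is surjective on $\tD(U)$. Lemma \ref{lem:pdR} gives $\tD(U)^\Gamma=\Dp(U)$. For a finite-dimensional representation $V$ of $\Gamma$ we have $\tD(\BdR\otimes V)=\tR\otimes V$.

Let $\hat\tau$ generate $I$, and let $\ell\in\gr^0\tR$ and $\tau\in\gr^1\tR$ be the classes of $\hat\ell$ and $\hat\tau$. Then $\prod_i\gr^i\tR$ is the ring $\tS=F[\ell]\llbracket\tau\rrbracket$ of the introduction. We have $\fg\ell\subset F$ and $\fg\tau\subset F\tau$. By Lemma \ref{lem:sen},
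\begin{equation}\label{eq:theta}
\Theta\text{ acts on }\gr^i\tR=F[\ell]\tau^i\text{ as }i+\nu .
\end{equation}

\section{Logarithmic orientations}\label{sec:logor}

A logarithmic orientation does not preserve $R\subset\tR$, since it need not commute with $\nu$. In this section we correct $\nu$ so that it does.

\subsection{Definition and existence}

Put
\[
\fp=(\tR\otimes\fg)^\Gamma=(\BdR[\log t]\otimes\fg)^{G_K},\qquad \fu_i=(F[\ell]\tau^i\otimes\fg)^\Gamma .
\]
By Lemma \ref{lem:pdR}, we have $\gr^i\fp=\fu_i$, and $\dim_K\fu_i$ is the multiplicity of $-i$ as a Sen weight of $\fg$. Thus $\fu=\bigoplus_{i\ge1}\fu_i=(\tau\tS\otimes\fg)^\Gamma$ is finite-dimensional. It is a graded, hence nilpotent, Lie algebra for $\{\ ,\ \}$.

\begin{definition}\label{def:logor}
A \emph{logarithmic orientation} is a lift $\nabla\in\fp$ of $\Theta\in\gr^0\fp$.
\end{definition}

By the above, logarithmic orientations exist for every tower and form a torsor under $\Fil^1\fp$. The orientations are those with $\nu(\nabla)=0$.

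\subsection{The Euler operator}

The identity $X(X)=0$ in the next lemma is the computation of \cite[Lemma 6.5]{GPP}.

\begin{lemma}\label{lem:inv}
Let $A$ be $\tR$ or $\tS$, and let $X\in(A\otimes\fg)^\Gamma$. Then $\{X,Y\}=X(Y)$ for all $Y\in A\otimes\fg$. In particular $X(X)=0$. The action of $X$ is equivariant on $A$, and on each $\tD(U)$ if $A=\tR$.
\end{lemma}

\begin{proof}
Differentiating the invariance of $X$ gives $\partial(X)+[\partial,X]=0$ for $\partial\in\fg$. By linearity $Y(X)=[X,Y]$, which is the first claim. Invariance implies that $X$ commutes with $\Gamma$. It commutes with $\fg$ since $\{X,1\otimes\partial\}=X(1)\otimes\partial=0$.
\end{proof}

\begin{proposition}\label{prop:euler}
Let $\nabla$ be a logarithmic orientation.
\begin{enumerate}
\item The operator $\nabla$ is bijective on $\Fil^i\tR$ for $i\ge1$.
\item There is a unique $M\in\Fil^1\tR\otimes\fg$ with $\nabla(M)=-\nu(\nabla)$. It lies in $\fp$.
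\item The operators $\nabla$, $\nu_\nabla=\nu-M$ and $E=\nabla-\nu_\nabla$ are equivariant and commute with one another on every $\tD(U)$. On $\gr^i\tR$, the operator $\nu_\nabla$ acts as $\nu$, and $E$ acts as multiplication by $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from \eqref{eq:theta} and completeness, because $\nu$ is locally nilpotent on $\gr^i\tR$. Since $\nu(\Theta)=0$, we have $\nu(\nabla)\in\Fil^1\fp$. So $M$ exists and is unique by (1), and it is invariant by uniqueness. Lemma \ref{lem:inv} gives
\[
\{\nabla,\nu-M\}=-\nu(\nabla)-\nabla(M)=0 .
\]
The last assertion follows from \eqref{eq:theta}, as $M$ acts by zero on graded pieces.
\end{proof}

We use $E$ through the following variant of \cite[Lemma 5.10]{GPP}. The explicit formulas will be needed in \S\ref{sec:conv}.

\begin{lemma}\label{lem:split}
Let $A=\Fil^0A$ be a $\QQ$-vector space, separated and complete for a decreasing filtration. Let $E$ be a filtered operator which acts on $\gr^iA$ as multiplication by $i$. For $x\in\Fil^iA$ we have $\binom{E-i}{k}x\in\Fil^{i+k}A$, and
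\begin{equation}\label{eq:proj}
\sum_{k\ge0}(-1)^k\binom{E-i}{k}x
\end{equation}
is the unique element of $A^{E=i}$ congruent to $x$ modulo $\Fil^{i+1}A$. This defines a filtered isomorphism $\Phi\colon\prod_i\gr^iA\to A$. For $y\in A$, the $i$th component of $\Phi^{-1}(y)$ is the class of $\binom{E}{i}y$.
\end{lemma}

\begin{proof}
The first assertion holds since $E-j$ maps $\Fil^j$ into $\Fil^{j+1}$. With $T=E-i$, we have the polynomial identity
\[
T\sum_{k\le r}(-1)^k\binom Tk=(-1)^r(r+1)\binom{T}{r+1}.
\]
So \eqref{eq:proj} is killed by $T$. It is unique because $T$ is injective on $\Fil^{i+1}A$. The map $\Phi$ is the identity on graded pieces, hence bijective. Finally, $\binom ji$ is $0$ for $0\le j<i$ and $1$ for $j=i$.
\end{proof}

\section{Pro-analytic vectors in $\BdR$ for an arbitrary tower}\label{sec:main}

We first describe the rings $S_N$. We then split the filtration of $\tR$, and recover $R$ as the kernel of $\nu$.

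\subsection{Twisted power series rings}

Fix $N\in\fu$. By Lemma \ref{lem:inv}, the ring $S_N=\ker(\nu+N)$ is stable under $\Gamma$ and $\fg$. We give it the filtration induced by $\tS$. Put $w=1+N(\ell)\in1+\tau\tS$ and $\delta=w^{-1}(\nu+N)$, so that $\delta(\ell)=1$.

\begin{lemma}\label{lem:SN}
There is an integer $q\ge1$ such that $\delta^k(f)\in\tau^{\lceil k/q\rceil}\tS$ for all $k$, whenever $f\in S$ or $f=w^{-1}$. Moreover:
\begin{enumerate}
\item Setting $\ell=0$ is a filtered isomorphism $S_N\to S$, and $\gr^iS_N=F\tau^i$. The inverse is
\[
\pi(f)=\sum_{k\ge0}\frac{(-\ell)^k}{k!}\delta^k(f).
\]
\item The element $\ell_N=\sum_{k\ge0}(-1)^k\ell^{k+1}\delta^k(w^{-1})/(k+1)!$ satisfies $(\nu+N)\ell_N=1$ and $\ell_N\equiv\ell\bmod\tau$. For every $n$, the ring $\tS/\tau^n$ is the polynomial ring $(S_N/\Fil^n)[\ell_N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $q$ larger than the degrees in $\ell$ of the coefficients of $N$. Let $\tS_{\ge k}$ consist of the series which involve only monomials $\ell^j\tau^i$ with $qi-j\ge k$. This filtration is multiplicative and $\fg$-stable. The coefficients of $N$ lie in $\tS_{\ge1}$, and $w^{-1}\in\tS_{\ge0}$. Thus $\delta(\tS_{\ge k})\subset\tS_{\ge k+1}$, which proves the first assertion.

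It follows that both series converge. They telescope under $\delta$, giving $\delta\pi(f)=0$ and $\delta(\ell_N)=w^{-1}$. Clearly $\pi(f)|_{\ell=0}=f$ and $\ell_N\equiv\ell\bmod\tau$. The lowest term in $\tau$ of a nonzero element of $S_N$ is killed by $\nu$, so it does not involve $\ell$ and is unchanged by setting $\ell=0$. This proves (1). The last claim of (2) is checked on graded pieces.
\end{proof}

Transporting the action of $\Gamma$ from $S_N$ to $S$ gives formula \eqref{eq:star}.

\subsection{Statement of the main theorem}

\begin{theorem}\label{thm:main}
For every tower, the following sets are nonempty and naturally in bijection.
\begin{enumerate}
\item The logarithmic orientations $\nabla$.
\item The equivariant isomorphisms of filtered rings $\Phi\colon\tS\to\tR$ which are the identity on graded pieces.
\item The normal forms $(N,\phi)$ of $R$.
\end{enumerate}
The bijections are characterized by
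\[
\nabla=\Phi(\Theta),\qquad \nu\circ\Phi=\Phi\circ(\nu+N),\qquad \phi=\Phi|_{S_N}.
\]
We have $\Phi(N)=M$, with $M$ as in Proposition \ref{prop:euler}. In particular, $N=0$ if and only if $\nabla$ is an orientation.
\end{theorem}

\subsection{Proof of the theorem}

We know that (1) is nonempty. We argue in four steps.

\medskip
\textbf{Step 1: from $\nabla$ to $\Phi$.}
Apply Lemma \ref{lem:split} to $\tR$ and the operator $E$ of Proposition \ref{prop:euler}. The resulting map $\Phi_\nabla\colon\tS\to\tR$ is a ring isomorphism, since $E$ is a derivation. A filtered operator which commutes with $E$ preserves its eigenspaces, so $\Phi_\nabla$ identifies it with the operator it induces on graded pieces. Hence $\Phi_\nabla$ is equivariant, and
\begin{equation}\label{eq:inter}
\nabla\circ\Phi_\nabla=\Phi_\nabla\circ\Theta,\qquad \nu_\nabla\circ\Phi_\nabla=\Phi_\nabla\circ\nu .
\end{equation}

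\textbf{Step 2: the bijection between (1) and (2).}
By Lemma \ref{lem:inv} we have $\nabla(\nabla)=0$. So the coefficients of $\Phi_\nabla^{-1}(\nabla)$ are killed by $\Theta$, and lie in $F$ by \eqref{eq:theta}. Reducing modulo $\tau$ gives $\Phi_\nabla^{-1}(\nabla)=\Theta$.

Conversely, let $\Phi$ be as in (2). Then $\nabla=\Phi(\Theta)$ is a logarithmic orientation. Since $\Phi$ is a ring map commuting with $\fg$, we have $\nabla\circ\Phi=\Phi\circ\Theta$. Therefore $\Phi_\nabla^{-1}\Phi$ commutes with $\Theta$ and preserves its generalized eigenspaces, which are the spaces $F[\ell]\tau^i$. As it is the identity on graded pieces, it is the identity.

\medskip
\textbf{Step 3: from $\Phi$ to a normal form.}
Let $\Phi=\Phi_\nabla$ and $N=\Phi^{-1}(M)\in\fu$. Then $M\circ\Phi=\Phi\circ N$, and \eqref{eq:inter} gives
\begin{equation}\label{eq:nuN}
\nu\circ\Phi=\Phi\circ(\nu+N).
\end{equation}
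Taking kernels, $\Phi$ restricts to an isomorphism $\phi\colon S_N\to R$, and $(N,\phi)$ is a normal form.

The relation \eqref{eq:nuN} determines $N$. Indeed, suppose that it holds with $N_1\in\fu$ in place of $N$. Both $N_1$ and $\Theta$ are invariant, so $N_1(\Theta)=\{N_1,\Theta\}=-\Theta(N_1)$. Applying \eqref{eq:nuN} to the coefficients of $\Theta$, we get
\[
\nu(\nabla)=-\Phi(\Theta(N_1))=-\nabla(\Phi(N_1)).
\]
Thus $\Phi(N_1)=M$.

\medskip
\textbf{Step 4: from a normal form to $\Phi$.}
Let $(N,\phi)$ be a normal form. It remains to show that $\phi$ extends to exactly one $\Phi$ in (2) satisfying \eqref{eq:nuN}. Ignore equivariance for the moment. By Lemma \ref{lem:SN}(2), the extensions with all the other required properties are the maps $\Phi_y$, for $y\in I$, given by $\Phi_y(\ell_N)=\hat\ell+y$.

For $\partial\in\fg$ we have $\partial\ell_N\in S_N$. Put
\[
\omega_y(\partial)=\partial(\hat\ell+y)-\phi(\partial\ell_N)\in I,
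\]
and extend $\omega_y$ to an $R$-linear form on $R\otimes\fg$. Then $\Phi_y$ commutes with $\fg$ if and only if $\omega_y=0$. Since $\phi$ commutes with $\fg$, we have the cocycle relation
\[
\omega_y(\{X,Y\})=X(\omega_y(Y))-Y(\omega_y(X))
\]
for $X,Y\in\fg$, and then for $X,Y\in R\otimes\fg$ by the Leibniz rule.

Choose a lift $\nabla_0\in R\otimes\fg$ of $\Theta$. As $\nabla_0$ is bijective on $I$, there is exactly one $y$ with $\omega_y(\nabla_0)=0$. For this $y$ and all $\partial\in\fg$,
\[
\nabla_0(\omega_y(\partial))=\omega_y(\{\nabla_0,\partial\}).
\]
Here $\{\nabla_0,\partial\}\in I\otimes\fg$, because $\{\Theta,\partial\}=0$. Suppose that $\omega_y$ takes values in $I^i$, with $i\ge1$. Then the right side lies in $I^{i+1}$, while the left side is congruent to $i\,\omega_y(\partial)$. So $\omega_y$ takes values in $I^{i+1}$, and by induction $\omega_y=0$.

Thus exactly one $\Phi_y$ commutes with $\fg$. For $g\in\Gamma$, the map $g\Phi_yg^{-1}$ is an extension of $\phi$ with the same properties, so it equals $\Phi_y$. This completes the proof. \qed

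\section{Consequences for the twisting element}\label{sec:cons}

We now determine how far $N$ is an invariant of the tower, and compute it in examples.

\subsection{Conjugacy and partial splittings}

\begin{proposition}\label{prop:conj}
The elements $N$ which occur in normal forms of $R$ make up one conjugacy class. It contains $0$ if and only if the tower is orientable.
\end{proposition}

\begin{proof}
Fix $\Phi$ as in Theorem \ref{thm:main}, with associated element $N$. For $X\in\fu$, the map $e^X$ is an equivariant ring automorphism of $\tS$ which is the identity on graded pieces. The isomorphism $\Phi e^X$ has logarithmic orientation $\Phi(e^X(\Theta))$. By Step 3, its associated element $N_1$ is given by $\nu+N_1=e^{-\ad X}(\nu+N)$.

The logarithmic orientations are the elements of $\Phi(\Theta+\fu)$. So it suffices to show that $X\mapsto e^X(\Theta)-\Theta$ is a bijection of $\fu$. Write $X=\sum X_i$ with $X_i\in\fu_i$. The component of $e^X(\Theta)$ in degree $i\ge1$ is the sum of
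\[
X_i(\Theta)=-\Theta(X_i)=-(i+\nu)(X_i)
\]
and of terms which depend only on $X_1,\dots,X_{i-1}$. As $i+\nu$ is bijective on $\fu_i$, the claim follows. The last sentence follows from Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:level}
For $n\ge1$, the following are equivalent.
\begin{enumerate}
\item The map $R/I^n\to F$ has a $\Qp$-linear section commuting with $\Gamma$.
\item The element $\Theta$ lifts to $(\BdR/t^n\otimes\fg)^{G_K}$.
\item There is a normal form with $N\in\bigoplus_{i\ge n}\fu_i$.
\item There is an equivariant ring isomorphism $S/\tau^n\cong R/I^n$ which is the identity on graded pieces.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (4) implies (1), and applying a section to $\Theta$ gives (2). Given (2), Lemma \ref{lem:pdR} lifts the invariant element to a logarithmic orientation with $\nu(\nabla)\in\Fil^n\fp$. Then $M\in\Fil^n\fp$, which gives (3). Given (3), we have $\pi(f)\equiv f\bmod\tau^n$ for $f\in S$. So $S_N$ and $S$ have the same image in $\tS/\tau^n$, which gives (4).
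\end{proof}

\begin{remark}\label{rem:fontaine}
Let $(V,\rho)$ be a representation of $\Gamma$. Then $\Phi$ identifies $\Dp(\BdR\otimes V)$ with its associated graded space $(\tS\otimes V)^\Gamma$. On invariant elements, $N\otimes1$ acts as $-d\rho(N)$. So by \eqref{eq:nuN}, Fontaine's operator $\nu$ becomes $\gr(\nu)-d\rho(N)$.
\end{remark}

\subsection{Examples}

\begin{example}[Hodge--Tate towers containing $K_\cyc$]\label{ex:HT}
If $K_\cyc\subset K_\infty$, we take $\tau=t$ and $\ell=\log t$. The element $d\chi(N)$ lies in $\bigoplus_{i\ge1}(\Cf[\log t]t^i)^{G_K}=0$, so $N(t)=N(\ell)=0$. If moreover $\fg$ is Hodge--Tate, then the coefficients of $N$ do not involve $\log t$. Thus $\pi=\exp(-\ell N)$, and \eqref{eq:star} becomes $g\star f=\exp(-\log\chi(g)N)\,g(f)$.
\end{example}

\begin{example}[Non-orientable affine towers]\label{ex:affine}
Let $K=\Qp$ and $n\ge1$. Let $c$ be a cocycle whose class in $\mathrm H^1(G_K,\Qp(-n))$ is nonzero, and let $K_\infty$ be cut out by $\chi$ and $c$. The case $n=1$ is \cite[Example 4.11]{GPP}. The space $\mathrm H^1(G_K,\BdR(-n))$ is spanned by $t^n\log\chi$, and $c$ has nonzero image in it because $\mathrm H^1_g(G_K,\Qp(-n))=0$ \cite[Example 3.9]{BK}. So there are $\kappa\in\Qp^\times$ and $\beta\in R$ with
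\[
g(\beta)=\chi(g)^n\bigl(\beta+c(g)-\kappa t^n\log\chi(g)\bigr).
\]
Let $\partial_1,\partial_2$ be the basis of $\fg$ dual to $d\chi,dc$, and let $\alpha=\theta(\beta)$. From $d\chi(\Theta)=1$ and $\Theta(\alpha)=0$ we get $\Theta=\partial_1-n\alpha\partial_2$. The element $\beta+\kappa t^n\log t$ transforms under $\Gamma$ by the same rule as $\alpha$. Hence
\[
\nabla=\partial_1-n(\beta+\kappa t^n\log t)\,\partial_2
\]
is a logarithmic orientation. Solving $\nabla(M)=n\kappa t^n\partial_2$ gives $N=\kappa t^n\partial_2$. Here $\fu$ is a line killed by $\nu$, so conjugacy classes are points. By Corollary \ref{cor:level}, the map $R/I^k\to F$ splits equivariantly exactly when $k\le n$.
\end{example}

\section{Locally analytic vectors in the convergent de Rham ring}\label{sec:conv}

This section proves Theorem \ref{thm:intro-conv}. We first lift elements of $F$ to $R^\dagger$ with uniform bounds, without regard to equivariance. We then estimate the series \eqref{eq:proj}.

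\subsection{The convergent ring}

Let $\xi$ generate $\ker(\theta\colon\Ainf\to\mathcal O_\Cf)$. For $m\ge1$, let $\B^{(m)}$ be the Banach algebra whose unit ball is the $p$-adic completion of $\Ainf[\xi/p^m]$, with norm $\|\cdot\|_m$ taking values in $p^{\ZZ}\cup\{0\}$. It embeds continuously in $\BdR$, and $\Bc=\bigcup_m\B^{(m)}$. This union is a discrete valuation ring with uniformizer $t$, and it contains $\overline K$ \cite[\S1.1]{GW}. We need two results of Gao and Wang.

\begin{proposition}[{\cite[Theorems 1 and 2]{GW}}]\label{prop:GW}
Let $V$ be a $p$-adic representation of $G_K$.
\begin{enumerate}
\item The module $\Bc\otimes V$ has a basis of $H_\cyc$-invariant locally analytic vectors.
\item If no Sen weight of $V$ is a Liouville number, then $(\Bc\otimes V)^{G_K}=(\BdR\otimes V)^{G_K}$.
\end{enumerate}
\end{proposition}

Part (1) also follows from the overconvergence theorem of \cite{CC98}. Let $R_{m,n}$ be the $\Gamma_n$-analytic vectors of $(\B^{(m)})^H$, with norm $\|\cdot\|_{m,n}$. Let $F_n$ be those of $\widehat K_\infty$, with norm $\|\cdot\|_n$. Then $R^\dagger=\bigcup R_{m,n}\subset R$, and
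\[
F\{\tau\}=\Bigl\{\sum f_i\tau^i:\ \sup_i\,p^{-mi}\|f_i\|_n<\infty\text{ for some }m,n\Bigr\}.
\]
The norms decrease with $m$ and $n$, and $\|\theta(x)\|_n\le\|x\|_{m,n}$. By \S\ref{sss:la}, an element $x\in R^\dagger$ with $\theta(x)\ne0$ is a unit of $R^\dagger$. The letters $C,C_1,\dots$ denote real constants $\ge1$.

\begin{lemma}\label{lem:schwarz}
\hfill
\begin{enumerate}
\item Multiplication by $(\xi/p^m)^k$ is an isometry from $\B^{(m)}$ onto $\B^{(m)}\cap t^k\BdR$.
\item For $x\in R_{m,n}\cap I^k$ and $r\ge0$, we have $\|x\|_{m+r,n}\le p^{-rk}\|x\|_{m,n}$.
\item For $x\in R^\dagger$ and $\varepsilon>0$, there is $a\in K_\infty$ with $\|x-a\|_{m,n}<\varepsilon$ for all large $m,n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=\xi/p^m$. The unit ball of $\B^{(m)}$ modulo $p$ is the polynomial ring $(\mathcal O_\Cf/p)[u]$. So multiplication by $u$ is an isometry, and successive approximation shows that its image is $\ker\theta$. This gives (1). For (2), apply (1) to the Taylor coefficients of the orbit map of $x$, and use $\|u\|_{m+r}=p^{-r}$.

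For (3), take $a$ with $p|\theta(x)-a|<\varepsilon$. Write $x-a=x_0+x_1$, where $\theta(x_1)=0$ and $x_0\in\Ainf[1/p]$ has $\|x_0\|_m\le p|\theta(x)-a|$ for all $m$. By (1), $\|x_1\|_m\to0$. So $\|x-a\|_m<\varepsilon$ for some $m$, and we then take $n$ large.
\end{proof}

\subsection{Convergent lifts}

The Taylor expansions in the next proof follow the method of Berger and Colmez \cite[\S\S4--5]{BC}.

\begin{proposition}\label{prop:lift}
\hfill
\begin{enumerate}
\item For each $n$ there are $m_1,n_1$ and a bounded linear map $\sigma\colon F_n\to R_{m_1,n_1}$ with $\theta\sigma(f)=f$.
\item The lifts $\hat\tau$ and $\hat\ell$ of $\tau$ and $\ell$ can be chosen with $\hat\tau\in R^\dagger$ and $\hat\ell\in\log t+R'^\dagger$. Then $\fg\hat\ell\subset R^\dagger$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: coordinates on $F'$.}
Let $\fh=\ker(d\chi)\subset\fg'$, of dimension $h$. By Ado's theorem and induction from an open subgroup, there is a representation $(V,\rho)$ of $\Gamma'$ with $d\rho$ injective. Let $P$ be the matrix expressing a basis as in Proposition \ref{prop:GW}(1) in terms of a basis of $V$. Its entries lie in $R'^\dagger$. Since $\fh$ kills the former basis, we have
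\[
X(\theta(P))=-d\rho(X)\,\theta(P)\qquad(X\in F'\otimes\fh).
\]
So no nonzero $X$ kills all the entries of $\theta(P)$. We can therefore choose entries $\hat x_1,\dots,\hat x_h$ of $P$, with images $x_j\in F'$, and a basis $Y_1,\dots,Y_h$ of $F'\otimes\fh$ such that $(Y_i(x_j))$ is the identity matrix. The brackets $\{Y_i,Y_j\}\in F'\otimes\fh$ kill every $x_k$, so the $Y_i$ commute. Together with $\Theta'$ they span $F'\otimes\fg'$, because $d\chi(\Theta')=1$.

\medskip
\textbf{Step 2: proof of (1) for $K'_\infty$.}
We may assume that $n$ is large. Then there is $C$ with $\|Y^{\mathbf k}f/\mathbf k!\|_n\le C^{|\mathbf k|}\|f\|_n$ for all $f\in F'_n$ and all multi-indices $\mathbf k$. By Lemma \ref{lem:schwarz}(3), choose $a_j\in K'_\infty$, $m_1$ and $n_1\ge n$ with $\|\hat x_j-a_j\|_{m_1,n_1}<C^{-1}$. The series
\[
f_{\mathbf k}=\sum_{\mathbf j}\frac{(a-x)^{\mathbf j}}{\mathbf j!\,\mathbf k!}\,Y^{\mathbf j+\mathbf k}f
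\]
converge in $F'_{n_1}$, with $\|f_{\mathbf k}\|_{n_1}\le C^{|\mathbf k|}\|f\|_n$. The binomial theorem gives $f=\sum f_{\mathbf k}(x-a)^{\mathbf k}$.

Each $f_{\mathbf k}$ is killed by the $Y_i$ and by $\Theta'$, hence by $\fg'$. So it is fixed by $\Gamma'_{n_1}$, and by Ax--Sen--Tate it lies in the finite extension $K_1=(K'_\infty)^{\Gamma'_{n_1}}$ of $K$. Enlarge $m_1$ so that $K_1\subset\B^{(m_1)}$. This inclusion is bounded, since $K_1$ is finite-dimensional over the maximal absolutely unramified subfield of $K$. We can then take
\[
\sigma'(f)=\sum_{\mathbf k}f_{\mathbf k}(\hat x-a)^{\mathbf k}\in R'_{m_1,n_1}.
\]

\textbf{Step 3: descent.}
Let $\Delta=\Gal(K'_\infty/K_\infty)$, which is central in $\Gamma'$. Put $Q_{m,n}=R'_{m,n}\oplus R'_{m,n}\log t$. For large $m,n$ we construct a bounded linear map $\Pi$ from $Q_{m,n}$ to the $\Delta$-invariants of some $Q_{m_1,n_1}$, with the following properties. It commutes with $\nu$, it fixes $1$, and $\Pi(y)\equiv y\bmod t^i$ whenever the class of $y$ modulo $t^i$ is $\Delta$-invariant.

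If $\Delta$ is finite, we average over $\Delta$. Otherwise, let $\partial\in\Lie\Delta$ satisfy $d\chi(\partial)=1$. The element $\partial-\Theta'\in F'\otimes\fh$ is nonzero, since its image in $F'\otimes\fg$ is $-\Theta$. Hence $\partial(x_j)\ne0$ for some $j$. Put $z=\hat x_j$. Then $\partial(z)$ is a unit of $R'^\dagger$, and $Z=\partial(z)^{-1}\partial$ is bounded on $Q_{m,n}$, with $Z(z)=1$. By Lemma \ref{lem:schwarz}(3), for a suitable $a\in K'_\infty$ the formula
\[
y\longmapsto\sum_{k\ge0}\frac{(a-z)^k}{k!}Z^k(y)
\]
defines a bounded map to some $Q_{m_1,n_1}$. Its values are killed by $\partial$, so they are fixed by an open subgroup of $\Delta$ depending only on $n_1$. Averaging over the cosets of this subgroup gives $\Pi$. If $y$ is invariant modulo $t^i$, then $Z^k(y)\equiv0\bmod t^i$ for $k\ge1$, and the congruence follows.

The map $\Gamma'\to\Gamma$ is analytic and has an analytic section near $1$. So $F_n$ embeds boundedly in some $F'_{n_2}$, and $(R'_{m,n})^\Delta$ embeds boundedly in some $R_{m,n_2}$. Thus $\sigma=\Pi\sigma'$ proves (1). For (2), note that $\tau/t$ and $\ell-\log t$ lie in $F'$, and take
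\[
\hat\tau=\Pi\bigl(\sigma'(\tau/t)\,t\bigr),\qquad \hat\ell=\Pi\bigl(\log t+\sigma'(\ell-\log t)\bigr).
\]
Finally, $\fg\hat\ell\subset R\cap R'^\dagger=R^\dagger$.
\end{proof}

\subsection{Convergence of normal forms}

Fix $\hat\tau$ and $\hat\ell$ as in Proposition \ref{prop:lift}. An element of $\tR$ is uniquely a sum $\sum x_j\hat\ell^j$, where $x_j\in R$ tends to $0$ $I$-adically. We define submultiplicative norms on $\tR$ and $\tS$, allowing the value $\infty$, by
\[
\Bigl\|\sum x_j\hat\ell^j\Bigr\|_{m,n}=\sup_j\|x_j\|_{m,n},\qquad
\Bigl\|\sum f_{ij}\ell^j\tau^i\Bigr\|_{m,n}=\sup_{i,j}p^{-mi}\|f_{ij}\|_n .
\]
Let $\tR^\dagger$ and $\tS^\dagger$ be the rings of elements which have finite norm for some $m,n$. Then $R\cap\tR^\dagger=R^\dagger$ and $S\cap\tS^\dagger=F\{\tau\}$. For large $m,n$, the operator $\nu$ and the elements of $\fg$ are bounded. In both rings we have the following principle.

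\begin{quote}
$(*)$ Suppose that $y_s\in\Fil^{k_s}$, with $k_s\to\infty$, and that $\|y_s\|_{m,n}\le C^{k_s+1}$ for fixed $m,n,C$. Then $\sum_sy_s$ has finite norm $\|\cdot\|_{m+r,n}$ for large $r$.
\end{quote}
For $\tS$ this is clear. For $\tR$, Lemma \ref{lem:schwarz}(2) shows that each coefficient of the sum converges in $R_{m+r,n}$ when $p^r>C$, with norm at most $C$. The limit is also the $I$-adic limit, since $\B^{(m+r)}\to\BdR/t^k$ is continuous.

Let $N\in\fu$. Its coefficients lie in $F[\ell,\tau]\subset\tS^\dagger$. By $(*)$ we have $w^{-1}\in\tS^\dagger$, so $\delta$ is bounded for large $m,n$. Since $|k!|^{-1}\le p^k$, the first assertion of Lemma \ref{lem:SN} and $(*)$ give
\[
\ell_N\in\tS^\dagger,\qquad \pi(F\{\tau\})=S_N\cap\tS^\dagger=:S_N^\dagger .
\]

\begin{theorem}\label{thm:conv}
Let $\nabla$ be a logarithmic orientation, with normal form $(N,\phi)$. The following are equivalent.
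\begin{enumerate}
\item We have $\nabla\in\Bc[\log t]\otimes\fg$.
\item We have $\phi(S_N^\dagger)=R^\dagger$; that is, $\phi\pi$ identifies $F\{\tau\}$ with $R^\dagger$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). The coefficients of $\nabla$ span a finite-dimensional $\Gamma$-stable subspace of some $\B^{(m)}[\log t]$, so they are locally analytic there. Hence $\nabla\in R^\dagger[\hat\ell]\otimes\fg$. The $K$-vector space $\Fil^1\fp\cap(\tR^\dagger\otimes\fg)$ is finite-dimensional and contains $\nu(\nabla)$. It is stable under the injective map $Y\mapsto\nabla(Y)$, so it contains $M$. Therefore $E$ is bounded for all large $m,n$. For such $m,n$ there is $C$, independent of $i$ and $k$, with
\begin{equation}\label{eq:binom}
\Bigl\|\binom{E-i}{k}x\Bigr\|_{m,n}\le C^k\|x\|_{m,n}.
\end{equation}
We prove that $\Phi(\tS^\dagger)=\tR^\dagger$, which implies (2).

Let $f=\sum f_{ij}\ell^j\tau^i\in\tS^\dagger$. All the $f_{ij}$ lie in one space $F_n$, to which we apply Proposition \ref{prop:lift}(1). The elements $x_i=\sum_j\sigma(f_{ij})\hat\ell^j\hat\tau^i\in\Fil^i\tR$ satisfy $\|x_i\|_{m_1,n_1}\le C_1^{i+1}$ for suitable $m_1,n_1,C_1$. By Lemma \ref{lem:split},
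\[
\Phi(f)=\sum_{i,k\ge0}(-1)^k\binom{E-i}{k}x_i ,
\]
and the term of index $(i,k)$ lies in $\Fil^{i+k}$. So $\Phi(f)\in\tR^\dagger$ by \eqref{eq:binom} and $(*)$.

Conversely, let $\|x\|_{m,n}<\infty$, with $m,n$ large, and write $\binom Eix=\sum_jy_{ij}\hat\ell^j$. Then $y_{ij}\in I^i$ and $\|y_{ij}\|_{m,n}\le C^i\|x\|_{m,n}$. By Lemma \ref{lem:split}, the coefficients of $\Phi^{-1}(x)$ are $f_{ij}=\theta(y_{ij}/\hat\tau^i)$. For $g\in\Gamma_n$ we have
\[
g(f_{ij})=\theta\bigl(g(y_{ij})/\hat\tau^i\bigr)\cdot\bigl(\tau/g(\tau)\bigr)^i .
\]
By Lemma \ref{lem:schwarz}(1), the first factor is an analytic function of $g$ of norm at most $|\theta(\xi/p^m\hat\tau)|^i\,\|y_{ij}\|_{m,n}$. The second is the $i$th power of a fixed function, which is analytic on $\Gamma_n$ since $n$ is large. So $\|f_{ij}\|_n\le C_2^{i+1}$, and $\Phi^{-1}(x)\in\tS^\dagger$.

Now assume (2). Write $\Phi(\ell_N)=\hat\ell+y$ with $y\in I$. For $\partial\in\fg$ we have $\partial\ell_N\in S_N^\dagger$, so $\partial y=\phi(\partial\ell_N)-\partial\hat\ell\in R^\dagger$. By Proposition \ref{prop:lift}, there is a lift $\nabla_0\in R^\dagger\otimes\fg$ of $\Theta$, and then $\nabla_0y\in R^\dagger$. Apply Lemma \ref{lem:split} to $R$ and $\nabla_0$, with $i=0$. The sum \eqref{eq:proj} vanishes on $I$, so
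\[
y=\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\binom{\nabla_0-1}{k-1}(\nabla_0y).
\]
By $(*)$ we get $y\in R^\dagger$.

Let $a\in F$ be a coefficient of $\Theta$. Then $\Phi(a)$ is a coefficient of $\nabla$, so it is a polynomial in $\log t$. Thus $(\nu+N)^{k+1}a=0$ for some $k$. Subtracting $\ell_N^k(\nu+N)^k(a)/k!$ and using induction on $k$, we find that $a\in S_N^\dagger[\ell_N]$. Hence $\Phi(a)\in R^\dagger[\hat\ell]\subset\Bc[\log t]$, which is (1).
\end{proof}

\begin{corollary}\label{cor:conv}
If no Sen weight of $\fg$ is a Liouville number, then every normal form identifies $R^\dagger$ with $F\{\tau\}$, equipped with the action \eqref{eq:star}.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:GW}(2) to the representations $\Qp[\log t]_{\deg\le k}\otimes\fg$, which have the same set of Sen weights as $\fg$. It shows that every logarithmic orientation satisfies Theorem \ref{thm:conv}(1).
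\end{proof}

\subsection{Divergence at Liouville weights}

\begin{theorem}\label{thm:div}
Let $\lambda$ be a Liouville number and let $K=\Qp(\mu_{p^2})$. There is a two-dimensional tower $K_\infty/K$ with a unique orientation, such that $\fg$ has Sen weights $0$ and $\lambda$, and such that $\theta\colon R^\dagger\to F$ has no $\Qp$-linear section commuting with $\Gamma$.
\end{theorem}

\begin{proof}
Recall that $\lambda\in\ZZ_p\setminus\ZZ$. Put $a=1+p^2$ and $\eta=\chi^\lambda$. Let $\gamma$ be the generator of $\Gal(K_\cyc/K)$ with $\chi(\gamma)=a$.

\medskip
\textbf{Step 1: a cocycle.}
Let $T$ be the variable of cyclotomic $(\varphi,\Gamma)$-modules, and put
\[
y=\sum_{j\ge0}\bigl((1+T)^{ap^j}-(1+T)^{p^j}\bigr)\in\ZZ_p\llbracket T\rrbracket .
\]
Since $y-\varphi(y)=(1+T)^a-(1+T)$ is killed by $\psi$, we have $\psi(y)=y$. We regard $y$ as an element of $\mathbf D^\dagger_{\mathrm{rig}}(\Qp(\eta))^{\psi=1}$. By \cite[\S I]{Ber}, which extends \cite[\S I.5]{CC99}, there is $b\in\widetilde\B^\dagger_{\mathrm{rig}}(\eta)$ such that
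\[
c(g)=\frac{g-1}{\gamma-1}\,y-(g-1)\,b
\]
is a continuous cocycle with values in $\Qp(\eta)$. In this formula the action is twisted by $\eta$.

For large $n\ge2$, the equivariant localization map $\iota_n=\varphi^{-n}$ is defined on $y$ and $b$. Its values are functions on a neighbourhood of the de Rham point, so they lie in $\Bc$. It sends $1+T$ to $\zeta\exp(t/p^n)$, where $\zeta$ has order $p^n$. Write $\iota_n(y)=\sum y_kt^k$, with $y_k\in L=\Qp(\zeta)$. For $k\ge1$ we have
\[
y_k=\frac1{k!}\sum_{j\ge0}p^{(j-n)k}\bigl(a^k\zeta^{ap^j}-\zeta^{p^j}\bigr).
\]
The trace to $\Qp$ of a root of unity of order $p^r$ in $L$ is $p^{n-1}(p-1)$ for $r=0$, is $-p^{n-1}$ for $r=1$, and is $0$ for $r\ge2$. Therefore
\[
\Tr_{L/\Qp}(y_k)=\frac{a^k-1}{k!}\,p^{n-1}\Bigl(\frac{p-1}{1-p^k}-p^{-k}\Bigr).
\]
As $|a^k-1|=|p^2k|$, we obtain $|\Tr_{L/\Qp}(y_k)|\ge p^{-n}$.

\medskip
\textbf{Step 2: $c$ is not a coboundary in $\Bc(\eta)$.}
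Suppose that $c(g)=\eta(g)g(\beta)-\beta$ with $\beta\in\Bc$. Then $z=\beta+\iota_n(b)\in\Bc$ is fixed by $H_\cyc$, and for the untwisted action it satisfies
\[
(a^\lambda\gamma-1)z=\iota_n(y).
\]
This equation has at most one solution in $(\BdR)^{H_\cyc}$, because $\BdR(\eta)^{G_K}=0$. It has a solution in $L\llbracket t\rrbracket$, because $a^{\lambda+k}$ is never a root of unity. So $z=\sum z_kt^k$, where $z_k\in L$ and $(a^{\lambda+k}\gamma-1)z_k=y_k$. Taking traces gives
\begin{equation}\label{eq:big}
|z_k|\ge\frac{|\Tr_{L/\Qp}(y_k)|}{|a^{\lambda+k}-1|}\ge\frac{p^{-n}}{|k+\lambda|}\qquad(k\ge1).
\end{equation}
On the other hand, choose $m$ such that $\B^{(m)}$ contains $z$, $L$ and $(t/\xi)^{\pm1}$. Put $z^{(0)}=z$ and $z^{(k+1)}=(z^{(k)}-z_k)/t$, so that $z_k=\theta(z^{(k)})$. By Lemma \ref{lem:schwarz}(1), these elements lie in $\B^{(m)}$, and $\|z^{(k+1)}\|_m\le C\|z^{(k)}\|_m$ with $C$ independent of $k$. Hence $|z_k|\le C^k\|z\|_m$. This contradicts \eqref{eq:big}, as $\lambda$ is a Liouville number.

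\medskip
\textbf{Step 3: the tower.}
Let $K_\infty$ be cut out by the representation $\left(\begin{smallmatrix}\eta&c\\0&1\end{smallmatrix}\right)$. It contains $K_\cyc$. By Step 2 the class of $c$ is nonzero, and since $\eta(\gamma)\ne1$, its restriction to $H_\cyc$ is nonzero. So $\fg$ is an extension of $\Qp$ by $\Qp(\eta)$, with weights $0$ and $\lambda$. Then $\fu=0$, and by Theorem \ref{thm:main} the unique logarithmic orientation is an orientation.

Since $\mathrm H^1(G_K,\Cf(\eta))=0$, there is $\alpha\in\Cf$ with $c(g)=\eta(g)g(\alpha)-\alpha$. This relation shows that $\alpha\in F$. A section $s\colon F\to R^\dagger$ commuting with $\Gamma$ would have $s(1)\in R^\Gamma=K$, hence $s(1)=1$. Then $\beta=s(\alpha)$ would contradict Step 2.
\end{proof}

\section{Cohomological applications}\label{sec:coh}

We return to the formal setting. Fix a logarithmic orientation $\nabla$, with $\Phi$ and $\nu_\nabla$ as before. Let $U$ be a finite free $\BdR$-representation, and put $D=D(U)$ and $\tD=\tD(U)$. The space
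\[
D_\nabla=\ker(\nu_\nabla\colon\tD\to\tD)
\]
is stable under $\Gamma$ and $\nabla$, and these two actions commute. By \eqref{eq:inter}, it is a module over $S=F\llbracket\tau\rrbracket$ through $\Phi$, and $\nabla$ satisfies the Leibniz rule for $\tau\,d/d\tau$. A finite free $S$-module with such an operator is called a \emph{regular connection}. If $\nabla$ is an orientation, then $D_\nabla=D$.

\subsection{Comparing lifts of the Sen operator}

The next lemma is an instance of Poincar\'e's formal linearization of vector fields.

\begin{lemma}\label{lem:straight}
Let $\nabla_0\in R\otimes\fg$ lift $\Theta$. There is a ring automorphism $\Psi$ of $\tR$, and a compatible automorphism $\Psi$ of $\tD(U)$ functorial in $U$, such that $\Psi\nabla_0\Psi^{-1}=\nabla$ and $\Psi\nu\Psi^{-1}=\nu_\nabla$.
\end{lemma}

\begin{proof}
We work in the Lie algebra $\Qp\nu\oplus(\tR\otimes\fg)$, in which $\{\Fil^i,\Fil^j\}\subset\Fil^{i+j}$. Suppose that $Y\in\tR\otimes\fg$ is congruent to $\nabla$ modulo $\Fil^i$, with $i\ge1$. By Proposition \ref{prop:euler}(1), there is $X_i\in\Fil^i\tR\otimes\fg$ with $\nabla(X_i)=Y-\nabla$. By Lemma \ref{lem:inv},
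\[
e^{\ad X_i}Y\equiv Y+\{X_i,\nabla\}=Y-\nabla(X_i)=\nabla\pmod{\Fil^{i+1}}.
\]
Starting from $Y=\nabla_0$, we obtain a convergent product $\Psi=\cdots e^{X_2}e^{X_1}$. The corresponding automorphism $\cdots e^{\ad X_2}e^{\ad X_1}$ of the Lie algebra sends $\nabla_0$ to $\nabla$, and sends $\nu$ to $\nu-M_1$ for some $M_1\in\Fil^1\tR\otimes\fg$. From $\{\nu,\nabla_0\}=0$ we deduce $\nu(\nabla)+\nabla(M_1)=0$. So $M_1=M$ by Proposition \ref{prop:euler}(2).
\end{proof}

\subsection{Regular connections and Galois cohomology}

\begin{theorem}\label{thm:coh}
Let $K_\infty/K$ be any tower.
\begin{enumerate}
\item The pair $(D_\nabla,\nabla)$ is a regular connection of the same rank as $U$. For every lift $\nabla_0\in R\otimes\fg$ of $\Theta$, it is isomorphic to $(D,\nabla_0)$, compatibly with a ring isomorphism $S\cong R$.
\item There is a chain of $\Gamma$-equivariant $F$-linear quasi-isomorphisms
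\[
[D_\nabla\xrightarrow{\nabla}D_\nabla]\simeq F\otimes_K\RG(G_K,U).
\]
In particular, $\mathrm H^j(G_K,U)$ is the space of $\Gamma$-invariants in the $j$th cohomology group of the left side.
\end{enumerate}
\end{theorem}

\begin{proof}
The automorphism $\Psi$ of Lemma \ref{lem:straight} maps $R$ onto $\Phi(S)$ and $D$ onto $D_\nabla$. This proves (1). It also shows that $\nu_\nabla$ is surjective on $\tD$.

For (2), put $W_i=t^iU/t^{i+1}U$. By Lemma \ref{lem:sen}, $\nabla$ acts on $\gr^i\tD=D(W_i)[\ell]$ as $\Theta_{W_i}+\partial/\partial\ell$. As in the proof of Lemma \ref{lem:pdR}, this operator is surjective, and the $F$-dimension of its kernel is $\dim_K\Dp(W_i)$. By completeness, $\nabla$ is surjective on each $\Fil^i\tD$. Hence $\gr^i(\tD^{\nabla=0})=(\gr^i\tD)^{\nabla=0}$.

Consider the map
\[
F\otimes_K\Dp(U)\longrightarrow\tD^{\nabla=0},\qquad f\otimes x\longmapsto\Phi(f)x .
\]
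On $\gr^i$ it induces the natural map $F\otimes_K(\gr^i\tD)^\Gamma\to(\gr^i\tD)^{\nabla=0}$, by Lemma \ref{lem:pdR}. The latter is injective because $F$ is a field with $F^\Gamma=K$, and bijective by comparing dimensions. Only finitely many graded pieces are nonzero, so the map is an isomorphism. It carries $1\otimes\nu$ to $\nu_\nabla$, since $\nu_\nabla$ kills $\Phi(F)$ and $M$ kills $\Gamma$-invariant vectors.

Let $\mathcal K$ be the Koszul complex of the commuting operators $\nabla$ and $\nu_\nabla$ on $\tD$. Both are surjective, so the inclusions
\[
[D_\nabla\xrightarrow{\nabla}D_\nabla]\longrightarrow\mathcal K\longleftarrow[\tD^{\nabla=0}\xrightarrow{\nu_\nabla}\tD^{\nabla=0}]
\]
are quasi-isomorphisms. They are $F$-linear and commute with $\Gamma$. By Lemma \ref{lem:pdR}, the complex on the right is $F\otimes_K\RG(G_K,U)$.
\end{proof}

\end{document}
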